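\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{facts}[thm]{Facts}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Kernel bundles of skew--symmetric matrices]{Kernel bundles of skew--symmetric matrices of constant rank in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Skew--symmetric matrices, constant rank, Steiner bundle, regularity}

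\begin{abstract}
For every $n\ge3$ we determine the vector bundles on $\PP^n$ that are kernel bundles of a space of skew--symmetric matrices of constant rank at most $10$, of arbitrary order. In every rank, we show that the spaces with $0$-regular cokernel are exactly the isotropic reductions of direct sums of exterior multiplication matrices, and that the minimal such expression is unique. This accounts for all spaces of dimension at least $4$ and rank at most $10$, and the bound $10$ is optimal. In rank $6$ there are exactly three nondegenerate orbits of dimension at least $4$ besides the compression spaces.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a vector space of dimension $n+1$ of skew--symmetric matrices whose nonzero elements all have rank $2r$. Their kernels form a vector bundle on $\PP(M)=\PP^n$. The dual bundle $E$ is the cokernel of the associated matrix of linear forms; it is globally generated and $c_1(E)=r$. Following \cite{BM}, we call the bundles $E$ arising in this way \emph{m-effective}. One would like to know which bundles are m-effective, and to describe the corresponding orbits under congruence.

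Most of what is known concerns planes. Manivel and Mezzetti \cite{MM} treated order $6$ and rank $4$. Fania and Mezzetti \cite{FM} proved that every rank two bundle defining a triple Veronese embedding of $\PP^2$ in $\GG(1,7)$ is m-effective, by projecting direct sums of a few ``building blocks''. Boralevi and Mezzetti \cite{BM} extended this construction to all $r$. For $n=3$, Boralevi, Faenzi and Mezzetti \cite{BFM} gave a cohomological criterion in corank two. They used it to show that suitable twists of all instantons of charge $2$, and of general instantons of charge $4$, are m-effective, which explains Westwick's $10\times10$ example \cite{W2}. Without any symmetry assumption, Manivel and Mir\'o-Roig \cite{MMR} described the indecomposable matrices of constant rank at most $6$. Finally, the splitting theorem of Du, Gao and Zhang \cite{DGZ} shows that the image bundle of $M$ is a sum of line bundles when $r\le n-2$.

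Here we extend the theorem of Fania and Mezzetti to all dimensions, all orders and all ranks $2r\le10$, as a necessary and sufficient condition. We prove in Theorem \ref{main} that \emph{a vector bundle $E$ on $\PP^n$, $n\ge3$, with $c_1(E)=r\le5$ is m-effective if and only if it has a resolution}
\[
0\to\cO(-2)^{\delta}\to\cO(-1)^{r+\delta}\to\cO^{b}\oplus\cO(1)^{\delta}\to E\to0,\qquad \delta\le2 .
\]
The same holds for every $r$ when $c_2(E)\ge\binom{r+1}2-4$, apart from one further family on $\PP^4$. We do not use the classification of globally generated bundles with small $c_1$ (see \cite{ACM}). As an application we list the orbits in rank $6$ (Corollary \ref{six}).

The proof rests on a result valid in every rank. We take as building blocks the matrices of exterior multiplication, and we replace projection by a more general operation, isotropic reduction. Theorem \ref{regular} says that the matrices so obtained are exactly those with $0$-regular cokernel, and that each of them has a unique minimal expression of this kind. Regularity is automatic for $2r\le10$.

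In \S\ref{higher} we show that it is no longer automatic in rank $12$. We also show that no criterion in terms of Chern classes, Betti numbers or dimensions of cohomology groups of twists can hold in all ranks. We do not classify the spaces with non-regular cokernel, nor do we decide for which orders there are spaces of dimension $4$ and corank $2$.

\section{Notation and preliminary results}

The field $\kk$ is algebraically closed of characteristic $0$. Let $W$ have dimension $n+1\ge3$, let $\PP^n$ be the space of its lines, and put $Q=T_{\PP^n}(-1)$. A \emph{skew matrix} on $V$ is a linear map $A:W\to\wedge^2V$, viewed also as a map $V^*\otimes\cO(-1)\to V\otimes\cO$. Its \emph{order} is $\dim V$. For invertible scalar matrices $g,h$, the matrix $gAh$ is \emph{strictly equivalent} to $A$, and $gAg^t$ is \emph{congruent} to $A$. The $SL(V)$-orbits of the spaces $M=A(W)$ correspond to skew matrices up to congruence and the action of $GL(W)$. We call $A$ \emph{nondegenerate} if the images of the $A(x)$ span $V$.

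If $A(x)$ has rank $2r$ for all $x\ne0$, the cokernel $E$ is locally free and
\begin{equation}\label{basic}
0\to E^*(-1)\to V^*\otimes\cO(-1)\xrightarrow{\ A\ }V\otimes\cO\to E\to0
\end{equation}
is exact, whence $c_1(E)=r$. The restriction of an m-effective bundle to a linear subspace is m-effective. A \emph{Steiner bundle} is the cokernel of a fibrewise injective map $U\otimes\cO(-1)\to T\otimes\cO$, where $U=0$ is allowed.

\begin{facts}\label{facts}
We shall use the following standard results.

(1) For $0\le i,j\le n$ one has $\wedge^iQ\simeq\Omega^{n-i}(n-i+1)$ and $\Hom(\wedge^iQ,\wedge^jQ)=\wedge^{j-i}W$. By Bott's formula \cite{OSS}, a direct sum $F$ of exterior powers of $Q$ satisfies
\begin{equation}\label{bott}
H^1(F^*)=H^2(F^*(-1))=0 .
\end{equation}

(2) (Beilinson; \cite[Theorem 6.1]{EFS} applied to $E(-1)$.) For every coherent sheaf $E$ there is a complex with terms
\[
C^p=\bigoplus_{i=0}^nH^{p+n-i}(E(i-n-1))\otimes\wedge^iQ
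\]
whose only cohomology is $E$, in degree $0$. The components $\wedge^iQ\to\wedge^jQ$ of its differential vanish for $j\le i$.

(3) \cite[\S1.8]{L} A sheaf $E$ is \emph{$k$-regular} if $H^i(E(k-i))=0$ for all $i>0$; it is then $(k+1)$-regular. The tensor product of a $k$-regular and an $l$-regular vector bundle is $(k+l)$-regular. We say \emph{regular} for $0$-regular. Steiner bundles and the $\wedge^iQ$ are regular.

(4) (Hopf's lemma.) Suppose given a linear map $W^*\to\Hom(P,P')$ with $P\neq0$, such that every nonzero linear form acts injectively. Then $\dim P'\ge\dim P+n$. Dually, if $P'\ne0$ and every nonzero linear form acts surjectively, then $\dim P\ge\dim P'+n$.
\end{facts}

For bundles of rank two the next lemma is in \cite{BM} when $n=2$ and in \cite{BFM} when $n=3$.

\begin{lem}\label{duality}
If $E$ is m-effective, then $H^i(E(-j))\simeq H^{n-2-i}(E(j-n))^*$ for all $i$ and all $1\le j\le n-1$. In particular these groups vanish for $i\ge n-1$.
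\end{lem}

\begin{proof}
The sheaves $\cO(-j)$ and $\cO(-j-1)$ have no cohomology. Hence \eqref{basic} gives $H^i(E(-j))\simeq H^{i+2}(E^*(-j-1))$, and we apply Serre duality.
\end{proof}

\begin{lem}\label{chern}
Let $E$ be m-effective with $c_1(E)=r$, and let $n\ge3$. The number
\[
\delta=\delta(E)=h^0(E_{|\Sigma}(-1))-h^0(E_{|\Sigma}(-2))\ge0
\]
does not depend on the $3$-plane $\Sigma$. It satisfies
\[
c_2(E)=\binom{r+1}2-2\delta,\qquad 12\,\delta\le r(r+2),
\]
and $\chi(E_{|\Pi}(-1))=2\delta$ for every plane $\Pi$. In particular $\delta\le2$ if $r\le5$.
\end{lem}

\begin{proof}
We may assume $n=3$. By Lemma \ref{duality}, $\chi(E(-1))=\delta=-\chi(E(-2))$, which gives the assertion on planes. These two numbers are the coefficients of $\cO(1)$ and $\cO(-2)$ when the class of $E$ is written in the basis $\cO(1),\cO,\cO(-1),\cO(-2)$ of the Grothendieck group. Since $c_1(E)=r$, we get
\begin{equation}\label{total}
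c(E)=\frac{(1+h)^\delta(1-2h)^\delta}{(1-h)^{r+\delta}}=\frac1{(1-h)^{r}}\Bigl(1-\frac{2h^2}{1-h}\Bigr)^{\delta},
\end{equation}
where $h$ is the hyperplane class. This gives $c_2(E)$, and $c_3(E)=\binom{r+2}3-2\delta(r+1)$. The latter is nonnegative because $E$ is globally generated.
\end{proof}

\section{Building blocks and their reductions}

\subsection{The blocks}
For $0\le i\le n+2$ consider the classical matrices of constant rank
\[
D_i(x):\wedge^{i-1}W\to\wedge^iW,\qquad\eta\mapsto x\wedge\eta
\]
(see \cite{EH,LM}). The cokernel of $D_i$ is $\wedge^iQ$, which is zero for $i>n$. The transpose $D_i^t$ is strictly equivalent to $D_{n+2-i}$. If $n$ is even, $D_{n/2+1}$ is the bilinear form $x\wedge\eta\wedge\eta'$ on $\wedge^{n/2}W$. It is skew for $n\equiv2$ and symmetric for $n\equiv0\pmod4$.

\begin{definition}
For $0\le i\le n/2+1$ the $i$-th \emph{block} is the skew matrix
\[
B_i=\begin{pmatrix}0&-D_i^t\\D_i&0\end{pmatrix},
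\]
with cokernel $\wedge^iQ\oplus\wedge^{n+2-i}Q$. There is one exception: if $n\equiv2\pmod4$, we put $B_{n/2+1}=D_{n/2+1}$.
\end{definition}

Thus $B_0$ is the zero matrix of order $1$, and $B_1(x)=e\wedge x$ on $\kk e\oplus W$. For $n=2$ the blocks $B_1$ and $B_2$ are the two blocks of rank $2$ used in \cite{FM}.

\begin{prop}\label{blocks}
A skew matrix $A$ with cokernel $F=\bigoplus_{i=0}^n(\wedge^iQ)^{m_i}$ is congruent to a direct sum of blocks. In particular $m_{n/2+1}$ is even if $4$ divides $n$.
\end{prop}

\begin{proof}
Let $I\subset V\otimes\cO$ be the image of $A$. By \eqref{basic} and \eqref{bott}, the maps $V\to H^0(F)$ and $V^*\to H^0(I(1))$ are surjective. Let $m_{n+1}$ and $m_{n+2}$ be the dimensions of their kernels. Splitting the first map we obtain
\[
V=\bigoplus_{i=0}^{n+1}(\wedge^iW)^{m_i},\qquad I(1)=\bigoplus_{i=1}^{n+1}(\wedge^{i-1}Q)^{m_i}.
\]
Splitting the second, we see that $A$ is strictly equivalent to $\bigoplus_{i=0}^{n+2}D_i^{m_i}$.

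Strict equivalence is isomorphism of Kronecker modules, for which the Krull--Schmidt theorem holds. The $D_i$ are pairwise non-isomorphic and have only scalar endomorphisms. Indeed, for $i\le n$ an endomorphism is determined by its action on $\wedge^iQ$, and the other two cases follow by transposition. As $A^t=-A$, we get $m_i=m_{n+2-i}$.

Suppose that $4$ divides $n$, and put $D=D_{n/2+1}$. The pair $\theta=(1_{V^*},-1_V)$ is an isomorphism $A\to A^t$ with $\theta^t=-\theta$. Its component between the $D$-isotypic parts is again an isomorphism, because maps between non-isomorphic indecomposables lie in the radical. Now $\Hom(D,D^t)$ is spanned by an isomorphism equal to its own transpose. So this component is an invertible skew--symmetric scalar matrix of size $m_{n/2+1}$, and this size is even.

It follows that $A$ is strictly equivalent to a sum of blocks $A'$. We conclude as one does for pencils \cite[Ch.~XII]{G}. After a congruence $A'=gA$, and skew--symmetry gives $gA=Ag^t$. Choose a polynomial $f$ in $g$ with $f^2=g$. Then $fA=Af^t$, so $A'=fAf^t$.
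\end{proof}

\subsection{Reductions}
We adapt to matrices of constant rank the sublagrangian reduction familiar from the theory of forms in abelian categories (see \cite{QSS}).

\begin{definition}
Let $\tilde A$ be a skew matrix of constant rank on $\tilde V$, with cokernel $F$. A pair of subspaces $U\subset\tilde V^*$, $T\subset\tilde V$ is \emph{admissible} if $\langle U,T\rangle=0$ and, for all $x\ne0$, $\tilde A(x)$ maps $U$ isomorphically onto $T\cap\im\tilde A(x)$. Then $\tilde A(x)$ maps $T^\perp$ into $U^\perp$, and so induces a skew matrix
\[
A(x):T^\perp/U\to U^\perp/T=V ,
\]
which we call the \emph{reduction} of $\tilde A$ along $(U,T)$.
\end{definition}

For $U=0$ this is the \emph{projection} from $T$ used in \cite{FM}. In general, the second condition says that $\tilde A$ restricts to a fibrewise injective map $\xi:U\otimes\cO(-1)\to T\otimes\cO$, whose cokernel $X$ is a Steiner subbundle of $F$. We call the pair \emph{minimal} if $X$ contains no nonzero direct summand of $F$.

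\begin{lem}\label{red}
The reduction $A$ has constant rank, and its cokernel is $F/X$.
\end{lem}

\begin{proof}
By admissibility, $\{v\in T^\perp:\tilde A(x)v\in T\}=U\oplus(T^\perp\cap\ker\tilde A(x))$. Hence the subbundle $(F/X)^*$ of $T^\perp\otimes\cO$ is mapped isomorphically, fibre by fibre, onto the kernel of $A$.
\end{proof}

The point is that this operation can always be reversed.

\begin{prop}\label{lift}
Let $A$ be a skew matrix of constant rank with cokernel $E$, and let $0\to X\to F\to E\to0$ be exact, with $X$ a Steiner bundle. Then there are a skew matrix $\tilde A$ with cokernel $F$ and an admissible pair $(U,T)$ defining $X$, whose reduction is $A$. The triple $(\tilde A,U,T)$ is unique up to congruence.
\end{prop}

\begin{proof}
Write $X$ as the cokernel of $\xi:U\otimes\cO(-1)\to T\otimes\cO$, and let $\iota:T\otimes\cO\to F$ be the induced map. These data are canonical: $T=H^0(X)$, and $U$ is the space of linear relations among these sections. As $H^1(X)=0$, the map $V\otimes\cO\to E$ lifts to $s:V\otimes\cO\to F$. As $H^1(\cO)=0$, there is $\lambda:V^*\otimes\cO(-1)\to T\otimes\cO$ with
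\begin{equation}\label{lam}
\iota\lambda+sA=0 .
\end{equation}
The cokernel of $\left(\begin{smallmatrix}0&A\\\xi&\lambda\end{smallmatrix}\right)$ is an extension of $E$ by a quotient of $X$, and it surjects onto $F$. Hence it is $F$. For a skew matrix $\mu$ on $T$ consider
\begin{equation}\label{big}
\tilde A=\begin{pmatrix}0&0&-\xi^t\\0&A&-\lambda^t\\\xi&\lambda&\mu\end{pmatrix}:\ (U\oplus V^*\oplus T^*)\otimes\cO(-1)\to(U^*\oplus V\oplus T)\otimes\cO .
\end{equation}

We compute its kernel at a point $x$. By \eqref{lam}, $\lambda(\ker A)\subset\im\xi$. Dually, $\lambda^t$ maps $\ker\xi^t=X_x^*$ into $\im A$. For $\tau,\tau'\in X_x^*$ choose $v,v'$ with $Av=\lambda^t\tau$ and $Av'=\lambda^t\tau'$, and put
\[
\nu(\tau,\tau')=\langle\tau',\lambda v\rangle=\langle Av',v\rangle .
\]
This is a well defined alternating form, homogeneous of degree one in $x$. Since $A$ has constant rank, it is a section $\nu\in H^0((\wedge^2X)(1))$. A vector $(u,v,\tau)$ lies in $\ker\tilde A$ exactly when $\tau\in X_x^*$, $Av=\lambda^t\tau$ and $\xi u=-\lambda v-\mu\tau$. The last equation has a solution $u$, necessarily unique, if and only if $\nu(\tau,\tau')+\langle\tau',\mu\tau\rangle=0$ for all $\tau'\in X_x^*$. Therefore $\tilde A$ has corank $\rk E+\rk X=\rk F$ everywhere if and only if
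\begin{equation}\label{mu}
\mu_{|X^*}=-\nu .
\end{equation}
The resolution $0\to S^2U\otimes\cO(-1)\to U\otimes T\otimes\cO\to\wedge^2T\otimes\cO(1)\to(\wedge^2X)(1)\to0$ gives an exact sequence
\begin{equation}\label{sections}
U\otimes T\to\wedge^2T\otimes W^*\to H^0((\wedge^2X)(1))\to0 ,
\end{equation}
so we can choose $\mu$ satisfying \eqref{mu}. As $\xi^t$ is surjective, the cokernel of $\tilde A$ is a quotient of $F$, and by rank it equals $F$. The pair $(U,T)$ is admissible and the reduction is $A$.

Conversely, any triple as in the statement takes the form \eqref{big} once we split the filtration $T\subset U^\perp\subset\tilde V$. The restriction $s$ of $\tilde V\otimes\cO\to F$ to $V\otimes\cO$ satisfies \eqref{lam}, and \eqref{mu} holds. Compare two such triples. The lifts $s,s'$ differ by a map $V\to T$, so by changing the splitting we may assume $s=s'$. Then $\lambda'-\lambda=\xi g$ with $g$ a scalar matrix. Adding the first block column times $g$ to the second, and doing the same with the rows, we get $\lambda=\lambda'$. By \eqref{mu} and \eqref{sections} we now have $\mu'-\mu=\xi k-k^t\xi^t$ with $k$ a scalar matrix. The same operation on the third block column and row gives $\mu=\mu'$.
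\end{proof}

\section{Spaces of matrices with regular cokernel}

\begin{prop}\label{beil}
Let $E$ be regular and m-effective. Put $m_i=h^{n-i}(E(i-n-1))$ for $0\le i\le n$, $u=h^{n-2}(E(-n))$ and $F=\bigoplus_i(\wedge^iQ)^{m_i}$. Then the complex of Facts \ref{facts}(2) gives an exact sequence
\begin{equation}\label{resQ}
0\to\cO^{s'}\to Q^u\oplus\cO^s\to F\to E\to0 .
\end{equation}
The kernel $X$ of $F\to E$ is a Steiner bundle with $c_1(X)=u$, and it contains no nonzero direct summand of $F$. If $n\ge3$, then
\begin{equation}\label{count}
2\delta(E)=\sum_{i=2}^n\binom{n-2}{i-2}m_i,\qquad m_i=m_{n+2-i}\le\delta(E)\quad(2\le i\le n).
\end{equation}
\end{prop}

\begin{proof}
By regularity $H^i(E(-j))=0$ for $i\ge j\ge1$, so $C^p=0$ for $p>0$. Combining this with Lemma \ref{duality} we find
\begin{equation}\label{window}
H^i(E(-j))=0\qquad\text{for }1\le j\le n-1,\ i\ne j-1 .
\end{equation}
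Hence the $\wedge^iQ$ with $i\ge2$ occur only in $C^0=F$. For $q\ge3$ and $t=0,1$, the sequence \eqref{basic} gives $H^q(E^*(t-1))\simeq H^{q-2}(E(t))=0$. By Serre duality, $H^i(E(-n))=H^i(E(-n-1))=0$ for $i\le n-3$. This proves \eqref{resQ}.

The bundle $X$ is the cokernel of $\cO(-1)^u\to\bigl((W^u\oplus\kk^s)/\kk^{s'}\bigr)\otimes\cO$, and this map is fibrewise injective by rank. If a summand $\wedge^iQ$ of $F$ were contained in $X$, its inclusion would lift to $C^{-1}$ by \eqref{bott}. The identity of $\wedge^iQ$ would then factor through the differential, contrary to Facts \ref{facts}(1) and (2).

The Koszul resolution of a plane $\Pi$ gives $\chi(E_{|\Pi}(-1))=\sum_p(-1)^p\binom{n-2}p\chi(E(-1-p))$. With \eqref{window} and Lemma \ref{chern} this is the first equality in \eqref{count}. The symmetry of the $m_i$ is Lemma \ref{duality}. Finally $m_i\le\delta(E)$, since either $m_i$ occurs twice in the sum or its coefficient is at least $2$.
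\end{proof}

\begin{thm}\label{regular}
Let $A$ be a skew matrix of constant rank on $\PP^n$, $n\ge2$, of any rank and order. Its cokernel is regular if and only if $A$ is congruent to the reduction of a direct sum of blocks along an admissible pair. The pair can be chosen minimal, and then the sum of blocks together with the pair is determined by $A$ up to congruence.
\end{thm}

\begin{proof}
A reduction of a sum of blocks has cokernel $F/X$ with $F$ and $X$ regular, so $F/X$ is regular. Conversely, let the cokernel $E$ be regular. Apply Proposition \ref{lift} to the sequence $0\to X\to F\to E\to0$ of Proposition \ref{beil}. The resulting pair is minimal, and $\tilde A$ is congruent to a sum of blocks by Proposition \ref{blocks}.

Let $0\to X'\to F'\to E\to0$ come from another minimal expression. By \eqref{bott} we have $\Ext^1(F,X')=\Ext^1(F',X)=0$, so there are maps $F\to F'\to F$ over $E$. Let $\varphi$ be their composition. For large $k$ the kernel of $\varphi^k$ is a direct summand of $F$ by Fitting's lemma. It lies in $X$, so it is zero and $\varphi$ is an automorphism. The same holds for $F'$. Thus $F\simeq F'$ over $E$, and we conclude by the uniqueness in Proposition \ref{lift}.
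\end{proof}

\begin{prop}\label{auto}
If $n\ge3$ and $E$ is m-effective with $\delta(E)\le2$, then $E$ is regular.
\end{prop}

\begin{proof}
We have $H^n(E(-n))=0$ by global generation, and $H^{n-1}(E(1-n))=0$ by Lemma \ref{duality}. For the other groups we use induction on $n$.

Let $n=3$. If $H^0(E(-2))\ne0$, Hopf's lemma gives $\delta(E)\ge3$. Hence $H^1(E(-1))\simeq H^0(E(-2))^*=0$.

Let $n\ge4$ and $1\le i\le n-2$. For every hyperplane $H$ the bundle $E_{|H}$ is regular, so an equation of $H$ gives an exact sequence
\[
H^{i-1}(E_{|H}(-i))\to H^i(E(-i-1))\to H^i(E(-i))\to0 .
\]
The first space has dimension at most $2$, by \eqref{count} applied to $E_{|H}$. Since $2<n$, Hopf's lemma forces $H^i(E(-i))=0$.
\end{proof}

\section{Spaces of matrices of rank at most ten}

From now on $n\ge3$. We begin with a construction which works in any rank.

\begin{prop}\label{construct}
Let $L$ be a direct sum of line bundles of positive degree, and let $E$ be a vector bundle with a resolution
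\[
0\to L^*(-1)\xrightarrow{\ \alpha\ }\cO(-1)^a\xrightarrow{(\gamma,q)}\cO^b\oplus L\to E\to0 .
\]
Assume that $H^2(E^*)=0$; this always holds if $L=\cO(1)^\delta$ with $\delta\le2$. Then $E$ is the cokernel of a skew matrix of order $a+b$ of the form
\begin{equation}\label{normal}
A=\begin{pmatrix}\sigma&-\gamma^t\\\gamma&0\end{pmatrix}.
\end{equation}
\end{prop}

\begin{proof}
Let $\cR$ be the kernel of the surjection $\alpha^t:\cO^a\to L$. The sequence
\[
0\to E^*\to\cO^b\oplus L^*\to\cR(1)\to0
\]
gives $H^1(\cR(1))\simeq H^2(E^*)$. If $L=\cO(1)^\delta$, the Buchsbaum--Rim complex \cite[Appendix B.2]{L} resolves $\cR$ by sums of copies of $\cO(-\delta),\cO(-\delta-1),\dots$, in this order. So $\cR$ is $\delta$-regular, and $H^1(\cR(1))=0$ if $\delta\le2$.

The sequence defining $\cR$ shows that $H^i(\cR(1-i))=0$ for $i\ge2$. Under our assumption $\cR$ is therefore $1$-regular. Then $\cR\otimes\cR$ and its summand $\wedge^2\cR$ are $2$-regular, so $H^1((\wedge^2\cR)(1))=0$. Consider the exact sequence
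\[
0\to(\wedge^2\cR)(1)\to\wedge^2\kk^a\otimes\cO(1)\to\kk^a\otimes L(1)\to(S^2L)(1)\to0 .
\]
The map $q$ is a section of $\kk^a\otimes L(1)$, and its image in $(S^2L)(1)$ is the symmetrization of $q\alpha=0$. Hence $q=\alpha^t\sigma$ for some skew matrix of linear forms $\sigma$. Define $A$ by \eqref{normal}.

The surjection $\cO^a\oplus\cO^b\to L\oplus\cO^b\to E$ induced by $\alpha^t$ kills the image of $A$, because $\alpha^t\sigma=q$ and $\alpha^t\gamma^t=0$. It remains to show that $A(x)$ has corank at most $\rk E$ for all $x\neq0$. Let $\gamma v=0$ and $\sigma v=\gamma^ty$. Applying $\alpha^t$ gives $qv=0$, so $v=\alpha w$ for a unique $w$. Since $\sigma\alpha=-q^t$, we get $\gamma^ty+q^tw=0$, that is $(y,w)\in E_x^*$. Thus $\ker A(x)$ embeds in $E^*_x$.
\end{proof}

We are ready for the main result.

\begin{thm}\label{main}
Let $E$ be a vector bundle of any rank on $\PP^n$, $n\ge3$, with $c_1(E)=r$. Assume that $r\le5$, or that $c_2(E)\ge\binom{r+1}2-4$. Then $E$ is m-effective if and only if one of the following holds:
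\begin{itemize}
\item[(a)] for some $\delta\in\{0,1,2\}$ there is an exact sequence
\begin{equation}\label{res}
0\to\cO(-2)^{\delta}\to\cO(-1)^{r+\delta}\to\cO^{b}\oplus\cO(1)^{\delta}\to E\to0 ;
\end{equation}
\item[(b)] $n=4$, $r\ge6$, and $E$ is the quotient of $(\wedge^3Q)^2\oplus Q^{r-6}\oplus\cO^t$ by a trivial subbundle.
\end{itemize}
In case {\rm(a)}, every skew matrix with cokernel $E$ is a reduction of a sum of $\delta$ copies of $B_2$ and copies of $B_1$ and $B_0$. If $\delta\le1$, it is a projection of such a sum.
\end{thm}

\begin{proof}
A bundle as in (a) is m-effective by Proposition \ref{construct}. A bundle as in (b) is the cokernel of a projection of $B_3\oplus B_1^{r-6}\oplus B_0^t$: lift the given sections to $\tilde V$, which surjects onto $H^0(F)$, and apply Lemma \ref{red}.

Conversely, let $E$ be m-effective. By Lemma \ref{chern} we have $\delta=\delta(E)\le2$. So $E$ is regular by Proposition \ref{auto}, and Proposition \ref{beil} and Theorem \ref{regular} apply. If $n\ge5$, a nonzero $m_i$ with $3\le i\le n-1$ would make the sum in \eqref{count} at least $6$. If $n=4$, then $m_3$ is even by Proposition \ref{blocks}. Two cases remain.

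\smallskip
$\bullet$ \emph{$F=(\wedge^2Q\oplus\cO(1))^\delta\oplus Q^{m_1}\oplus\cO^{m_0}$.}

From $0\to X\to F\to E\to0$ we get $H^i(E(t))=0$ for $1\le i\le n-3$ and all $t$. So the graded module $\Gamma=\bigoplus_tH^0(E(t))$ has projective dimension at most $2$. It is $0$-regular, it vanishes in degrees $\le-2$ by \eqref{window}, and $\dim\Gamma_{-1}=m_n=\delta$. Hence the $i$-th term of its minimal free resolution is generated in degrees $i-1$ and $i$.

We claim that there is no relation of degree $0$. Since $E$ is torsion free, such a relation would have the form $x_1s_1+x_2s_2=0$, with $s_1,s_2$ a basis of $\Gamma_{-1}$ and $x_1,x_2$ independent linear forms. Then $s_1$ would vanish on the hyperplane $x_2=0$, contradicting $\Gamma_{-2}=0$. By minimality there is no second syzygy of degree $1$ either. So the resolution has the form
\[
0\to\cO(-2)^{\delta'}\to\cO(-1)^a\to\cO^b\oplus\cO(1)^\delta\to E\to0 .
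\]
Here $\delta'=h^{n-2}(E(1-n))=m_2=\delta$, and $c_1(E)=r$ gives $a=r+\delta$. This is (a).

By \eqref{res}, $u=h^{n-2}(E(-n))$ is the dimension of the kernel of the map $W^\delta\to\kk^a$ defined by $\cO(-2)^\delta\to\cO(-1)^a$. The latter is fibrewise injective, so $u=0$ if $\delta\le1$. The reduction is then a projection.

\smallskip
$\bullet$ \emph{$n=4$ and $F=(\wedge^3Q)^2\oplus Q^{m_1}\oplus\cO^{m_0}$.}

We must show that $u=0$. Otherwise \eqref{resQ} contains a copy of $Q$ which maps to $F$ through $(\wedge^3Q)^2$, by multiplication with two elements $\omega_1,\omega_2\in\wedge^2W$. These define two sections of the bundle with fibres $\wedge^2(W/\ell)$ on the Grassmannian $\GG(1,4)$ of two-dimensional subspaces $\ell\subset W$. The top Chern class of this bundle is the Schubert class $\sigma_1\sigma_2-\sigma_3=\sigma_{2,1}$, and $\sigma_{2,1}^2=1$. Hence the two sections have a common zero $\ell$. On the line $\PP(\ell)$, the subbundle $(\ell\otimes\cO)/\cO(-1)\simeq\cO(1)$ of $Q$ is then mapped to zero in $F$. But \eqref{resQ} stays exact on this line, and $\cO(1)$ does not embed in $\cO^{s'}$. So $u=0$, the bundle $X$ is trivial, and $r=6+m_1$. This is (b).
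\end{proof}

We call $A$ a \emph{compression space} (cf.\ \cite{EH}) if it is congruent to a matrix \eqref{normal} with $\sigma$ of size $r$. Such a matrix has constant rank $2r$ exactly when $\gamma$ is fibrewise injective, and then its cokernel is the Steiner bundle defined by $\gamma$, so that $\delta=0$.

\begin{corol}\label{list}
The spaces of skew--symmetric matrices of dimension $n+1\ge4$ and constant rank $2r\le10$ fall into the following classes, and all the listed values of $n$ and $r$ occur:
\begin{itemize}
\item[(0)] $\delta=0$, with $n$ and $r$ arbitrary: the compression spaces;
\item[(1)] $\delta=1$, with $n\le r$: the projections of $B_2\oplus B_1^{r-n}\oplus B_0^t$;
\item[(2)] $\delta=2$, with $n=3$ and $r=4,5$: reductions of $B_2^2\oplus B_1^v\oplus B_0^t$.
\end{itemize}
\end{corol}

\begin{proof}
A projection of $B_1^r\oplus B_0^t$ has the form $\sum_{i=1}^re_i\wedge\gamma_i(x)$ with constant vectors $e_i$, which gives (0). The block $B_2$ has rank $2n$ and projections preserve the rank, which gives (1). If $\delta=2$, then $r\ge4$ by Lemma \ref{chern}. By \eqref{res}, formula \eqref{total} holds on $\PP^n$. For $n\ge4$ it gives $c_4(E)=\binom{r+3}4-4\binom{r+2}2+4$, which is $-21$ for $r=4$ and $-10$ for $r=5$. This is impossible for a globally generated bundle, so $n=3$. Westwick's example \cite{W2} has $c_1=4$ and $c_2=6$ (see \cite[\S5]{FM}), hence $\delta=2$. Its sum with $B_1$ has $r=5$.
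\end{proof}

\subsection{The orbits in rank six}
For $n=3$ the block $B_2$ has order $10$, rank $6$ and cokernel $F=\wedge^2Q\oplus\cO(1)$. It lives on $\tilde V=H^0(F)=\wedge^2W\oplus W^*$, and as a form on $\tilde V^*=\wedge^2W^*\oplus W$ it is
\begin{equation}\label{B2}
B_2(x)\bigl((\eta,w),(\eta',w')\bigr)=\eta'(x\wedge w)-\eta(x\wedge w').
\end{equation}

\begin{corol}\label{six}
Apart from compression spaces, there are exactly three orbits of nondegenerate spaces of skew--symmetric matrices of constant rank $6$ and dimension at least $4$. All three have dimension $4$. They are represented by \eqref{B2}, of order $10$, and by its projections from $(\omega,0)$ and from $(\omega,l)$, of order $9$. Here $\omega\in\wedge^2W$ has rank $4$ and $0\ne l\in W^*$.
\end{corol}

\begin{proof}
By Corollary \ref{list} we have $n=3$, and the space is a projection of $B_2\oplus B_0^t$. By nondegeneracy the space $\tilde V$ of $B_2$ surjects onto $V$. So we have a projection of $B_2$ from a space $T$ of nowhere vanishing sections of $F$, and conversely all such projections are nondegenerate. Since $\rk F=4$ and $c_3(F)=2$, we have $\dim T\le1$. A section $(\omega,l)$ vanishes nowhere if and only if $\omega$ has rank $4$: otherwise $\omega$ vanishes along a line, on which $l$ has a zero. Up to $GL(W)$ and rescaling of the two summands of $\tilde V$, this leaves the two centres in the statement.

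By the uniqueness in Theorem \ref{regular}, they give different orbits provided that every congruence of $B_2$ with itself preserves the summands $\wedge^2W$ and $W^*$. Such a congruence is induced by an automorphism of $F$. By Facts \ref{facts}(1) it acts on $\tilde V^*$ as
\[
(\eta,w)\mapsto\bigl(a\eta+\theta(\,\cdot\wedge w),\,bw\bigr),\qquad ab\ne0,\quad\theta\in\wedge^3W^* .
\]
The form \eqref{B2} vanishes on $W\times W$, whereas its pull-back takes there the value $2b\,\theta(x\wedge w\wedge w')$. Hence $\theta=0$.
\end{proof}

\section{Two examples of higher rank}\label{higher}

The first example shows that the bound $10$ is optimal, both in Theorem \ref{main} and for the description by blocks.

\begin{exm}
We double a matrix of the type found by Westwick \cite{W1} (see also \cite{LM}). Let $W$ be the space of binary cubics, and let $J(f)$ send a binary sextic $g$ to the Jacobian of $f$ and $g$. For $f\ne0$, Euler's identity shows that the Jacobian vanishes exactly when $g$ is a scalar multiple of $f^2$. So $\left(\begin{smallmatrix}0&-J^t\\J&0\end{smallmatrix}\right)$ has order $15$ and constant rank $12$ on $\PP^3$, and its cokernel $E$ has $\cO(2)$ as a direct summand. By Lemma \ref{duality}, $H^1(E(-1))\ne0$. Thus $E$ is not regular and has no resolution \eqref{res}, and the matrix is not a reduction of a sum of blocks.
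\end{exm}

The second shows that, even for regular bundles, m-effectiveness is not determined in general by the shape of a resolution.

\begin{exm}
Let $n=3$ and let $\omega\in\wedge^2W$ have rank $4$. Let $N_\omega$ be the quotient of $\wedge^2Q$ by the section $\omega$. A basis $\eta_1,\dots,\eta_5$ of $\omega^\perp\subset\wedge^2W^*=\Hom(Q,\cO(1))$ defines a map $Q\to\cO(1)^5$. It is fibrewise injective because $\omega$ is not decomposable; call its cokernel $R_\omega$. The bundles
\[
E_{\omega,\omega'}=N_\omega^{5}\oplus R_{\omega'}
\]
are regular and have $c_1=14$. Changing $\omega$ or $\omega'$ moves the summands by projectivities. So all these bundles have the same Chern classes, the same graded Betti numbers and the same numbers $h^i(E(t))$. We claim that \emph{$E_{\omega,\omega'}$ is m-effective if and only if $\omega$ and $\omega'$ are proportional.}

Write $E_{\omega,\omega'}=F/X$ with $F=(\wedge^2Q)^5\oplus\cO(1)^5$ and $X=\cO^5\oplus Q$. The bundle $F$ is the cokernel of $\tilde A=B_2^5$. Let $\eta\in(\wedge^2W^*)^5\subset\tilde V^*$ be the basis of $\omega'^\perp$ that defines $R_{\omega'}$. If $\omega$ and $\omega'$ are proportional, the pair $U=\kk\eta$, $T=(\kk\omega)^5\oplus\tilde A(W)\eta$ is admissible and defines $X$, so $E_{\omega,\omega'}$ is m-effective.

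Conversely, suppose that $E_{\omega,\omega'}$ is m-effective. By Propositions \ref{lift} and \ref{blocks}, there is an automorphism $\varphi$ of $F$ such that $\varphi(X)$ is defined by an admissible pair $(U,T)$ for $\tilde A$. Since $\varphi$ preserves $\cO(1)^5$, the subbundle $\varphi(Q)$ is given by another basis $\eta'$ of $\omega'^\perp$. Then $\tilde A(W)\eta'\subset T$. As $\tilde A$ has no constant kernel vector, admissibility gives $\eta'\in U$. Moreover the projection of $T=H^0(\varphi(X))$ to $(\wedge^2W)^5$ is $(\kk\omega)^5$. Now $\langle U,T\rangle=0$ says that $\omega'^\perp$ annihilates $\omega$, and the claim follows.
\end{exm}

\end{document}
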